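\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Aff}{\operatorname{Aff}}
\newcommand{\rep}{\operatorname{rep}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\tors}{\operatorname{\mathsf{tors}}}
\newcommand{\brick}{\operatorname{\mathsf{brick}}}
\newcommand{\Filt}{\operatorname{\mathsf{Filt}}}
\newcommand{\sttilt}{\operatorname{\mathsf{s\tau-tilt}}}
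\newcommand{\dimv}{\operatorname{\underline{dim}}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\oT}{\overline{\mathcal{T}}}
\newcommand{\oF}{\overline{\mathcal{F}}}
\newcommand{\lp}{{}^{\perp}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[Lattices of torsion classes determine fields, moduli and quivers]{Lattices of torsion classes determine\\ fields, moduli and quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Lambda$ be a finite dimensional algebra over an uncountable algebraically closed field. We prove that if $\Lambda$ has a two-parameter family of stable modules, then the abstract lattice of torsion classes of $\Lambda$ determines the field, and every isomorphism onto the lattice of another algebra is generically algebraic on the family. We also prove that, among algebras whose quivers have no loops or $2$-cycles, the lattice determines the quiver with all its multiplicities. As a consequence we decide exactly when two path algebras over uncountable algebraically closed fields have isomorphic lattices of torsion classes.
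\end{abstract}
\maketitle

\section{Introduction}

The support $\tau$-tilting modules of a finite dimensional algebra $\Lambda$ form a poset $\sttilt\Lambda$ \cite{AIR}. It is a subposet of the complete lattice $\tors\Lambda$ of torsion classes, and the two coincide when they are finite \cite{DIJ}. Many algebras can share one such poset. Mizuno showed that a preprojective algebra of Dynkin type gives the weak order on the Weyl group \cite{M}, and in type $A$ Kase found all the algebras which give the same poset.

\begin{theorem}\cite{K1}\label{kase}
For $\Lambda=kQ/I$, the poset $\sttilt\Lambda$ is the weak order on the symmetric group of degree $n+1$ if and only if the following hold: deleting the loops of $Q$ leaves the double quiver of type $A_n$; each arrow $x:i\to j$ with $i\ne j$ satisfies $x\Lambda e_j=e_i\Lambda e_j=e_i\Lambda x$; and no shortest path between two vertices vanishes in $\Lambda$.
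\end{theorem}

Kase then asked how much of an arbitrary algebra can be recovered from its poset \cite{K2}. Extending a theorem of Happel and Unger on tilting posets of path algebras \cite{HU}, he proved the following.

\begin{theorem}\cite{K2}\label{kase2}
The poset $\sttilt\Lambda$ determines the quiver of $\Lambda$ up to loops and multiple arrows.
\end{theorem}

The lattice $\tors\Lambda$ is also known to determine the poset of wide subcategories \cite{E} and, when it is finite, the $\tau$-cluster morphism category \cite{Kai}. These are combinatorial data. Neither multiple arrows nor the field can be read from $\sttilt\Lambda$ in general: the Kronecker algebras with $m\ge2$ arrows have the same poset for all $m$ and all fields.

In this paper we answer the question for the whole lattice, which turns out to contain algebraic geometry.
\begin{itemize}
\item If $\Lambda$ is any algebra over an uncountable algebraically closed field with a moduli space of stable modules of dimension at least two, then $\tors\Lambda$ determines the field. Up to purely inseparable maps, a birational copy of the moduli space parametrizes bricks of every algebra with the same lattice (Theorem~\ref{mainA}).
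\item In the absence of loops and $2$-cycles, $\tors\Lambda$ determines the number of arrows between any two vertices (Theorem~\ref{mainB}).
\end{itemize}
For path algebras over uncountable algebraically closed fields this gives a complete classification (Corollary~\ref{mainC}). Besides the quiver, the lattice remembers nothing in Dynkin type, the cardinality of the field in Euclidean type, and the field itself in wild type.

The main step is to recover the Zariski topology on stable modules from the lattice. A lattice isomorphism need not respect stability conditions, so we isolate lattice-theoretic properties of semistable torsion classes which suffice for a version of Langton's semistable reduction \cite{L}. To pass from the topology to the field we use pencils of hypersurfaces. This idea comes from the reconstruction theorem of Koll\'ar, Lieblich, Olsson and Sawin \cite{KLOS}; we prove the birational variant that we need, for open varieties in any characteristic.

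\subsection*{Notation}
The fields $k,k'$ are algebraically closed, and $\Lambda=kQ/I$, $\Lambda'=k'Q'/I'$ are finite dimensional algebras with admissible ideals $I,I'$.
\begin{enumerate}[1.]
\item Modules are finite dimensional right modules unless stated otherwise. We write $\dimv X$ for the dimension vector of $X$, and $|d|$ for the sum of the entries of a vector $d$.
\item For a class $\mathcal X$ of modules, $\TT(\mathcal X)$ is the smallest torsion class containing $\mathcal X$ and $\Filt\mathcal X$ is its closure under extensions. We put $\mathcal X^\perp=\{Y\mid\Hom(\mathcal X,Y)=0\}$ and $\lp\mathcal X=\{Y\mid\Hom(Y,\mathcal X)=0\}$.
\item $\brick\Lambda$ is the set of isomorphism classes of bricks. Two bricks are \emph{orthogonal} if there are no nonzero maps between them in either direction. A \emph{semibrick} is a set of pairwise orthogonal bricks.
\item A variety is identified with its set of closed points. A map between varieties is \emph{constructible} if its graph is. ``Almost all'' means all but finitely many.
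\end{enumerate}

\section{Preliminary}

\subsection{Torsion classes and bricks}
For (1)--(3) below see \cite{BCZ} and \cite[Section 3]{DIRRT}; for (4) see \cite{R1,As}.

\begin{proposition}\label{basic}
\begin{enumerate}[\rm(1)]
\item The map $B\mapsto\TT(B)$ is a bijection from $\brick\Lambda$ to the completely join-irreducible elements of $\tors\Lambda$. The element covered by $\TT(B)$ is $\TT(B)\cap\lp B$.
\item For torsion classes $\U\subset\T$, every module in $\T\cap\U^\perp$ is filtered by bricks in $\T\cap\U^\perp$.
\item The compact elements of $\tors\Lambda$ are the classes $\TT(X)$, and the cocompact elements are the classes $\lp X$, where $X$ is a module.
\item The map $\cS\mapsto\Filt\cS$ is a bijection from semibricks to wide subcategories. The simple objects of $\Filt\cS$ are the members of $\cS$, and $\Filt\cS=\TT(\cS)\cap(\lp\cS)^\perp$.
\end{enumerate}
\end{proposition}

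By (1), a lattice isomorphism $\varphi:\tors\Lambda\to\tors\Lambda'$ induces a bijection on bricks. We denote it by the same letter, so that $\TT(\varphi B)=\varphi\TT(B)$.

\begin{lemma}\label{transport}
Let $B,C$ be bricks, $\T$ a torsion class and $\cS$ a semibrick of $\Lambda$.
\begin{enumerate}[\rm(1)]
\item $B\in\T\Leftrightarrow\varphi B\in\varphi\T$, and $B\in\T^\perp\Leftrightarrow\varphi B\in(\varphi\T)^\perp$. In particular, $\Hom(B,C)=0\Leftrightarrow\Hom(\varphi B,\varphi C)=0$.
\item $\varphi\cS$ is a semibrick, and $B\in\Filt\cS\Leftrightarrow\varphi B\in\Filt\varphi\cS$. Moreover, $B$ is simple if and only if $\varphi B$ is.
\item If $B$ and $C$ are orthogonal, then $\Ext^1(B,C)=0\Leftrightarrow\Ext^1(\varphi B,\varphi C)=0$.
\end{enumerate}
Conversely, every bijection $\brick\Lambda\to\brick\Lambda'$ which preserves and reflects the vanishing of $\Hom$ comes from a lattice isomorphism.
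\end{lemma}

\begin{proof}
(1) The first equivalence is clear. We claim that $\lp B$ is the largest torsion class $\U$ with $\U\cap\TT(B)=\TT(B)\cap\lp B$. Such a class $\U$ contains every proper quotient of $B$ but not $B$. Hence it contains no nonzero submodule of $B$, and so $\U\subset\lp B$. The claim gives $\varphi(\lp B)=\lp(\varphi B)$, which is the second equivalence.

(2) This follows from (1) and Proposition~\ref{basic}(4), since the simple modules correspond to the atoms of the lattice.

(3) It suffices to show that $\Ext^1(B,C)\neq0$ if and only if $\Filt\{B,C\}$ contains a brick $X\not\cong B$ with $\Hom(X,B)\ne0$. A non-split extension of $B$ by $C$ is such a brick. If $\Ext^1(B,C)=0$, then any $X\in\Filt\{B,C\}$ has a submodule in $\Filt B$ with quotient in $\Filt C$. If moreover $\Hom(X,B)\neq0$, we obtain a nonzero endomorphism $X\to B\subset X$. When $X$ is a brick this forces $X\cong B$.

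For the converse, Proposition~\ref{basic}(2) identifies $\tors\Lambda$ with the lattice of sets of bricks of the form $\brick\Lambda\cap\lp\mathcal Y$, where $\mathcal Y\subset\brick\Lambda$.
\end{proof}

\subsection{Semistable modules}
A \emph{weight} is an integer-valued linear form $\theta$ on dimension vectors. Put
\begin{align*}
\T_\theta&=\{X\mid\theta(X'')>0\text{ for all nonzero quotients }X''\text{ of }X\},\\
\oT_\theta&=\{X\mid\theta(X'')\ge0\text{ for all quotients }X''\text{ of }X\},\\
\oF_\theta&=\{X\mid\theta(X')\le0\text{ for all submodules }X'\text{ of }X\}.
\end{align*}
Then $\T_\theta\subset\oT_\theta$ are torsion classes and $\oF_\theta=\T_\theta^\perp$ \cite{BKT}. The category $\oT_\theta\cap\oF_\theta$ of \emph{$\theta$-semistable} modules is wide, and its simple objects are the \emph{$\theta$-stable} modules \cite{Ki}.

\begin{theorem}\cite{F,AsI}\label{witness}
Let $X\in\oF_\theta$. There are an integer $\ell\ge1$ and a map $f:P_1\to P_0$ between projective modules without common summands such that
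\[\dim\Hom(P_0,-)-\dim\Hom(P_1,-)=\ell\theta\quad\text{and}\quad\Hom(\Coker f,X)=0.\]
\end{theorem}

\subsection{Varieties of bricks}
Let $\rep(\Lambda,d)$ be the variety of modules of dimension vector $d$, and $G_d$ the connected group which acts on it by base change. The \emph{Zariski topology} on the set of isomorphism classes is the quotient topology. A set of isomorphism classes is \emph{constructible} if its preimage in $\rep(\Lambda,d)$ is.

A \emph{variety of bricks} is a geometric quotient $R/G_d$, where $R\subset\rep(\Lambda,d)$ is an irreducible, locally closed, $G_d$-stable set of bricks. By Rosenlicht's theorem \cite{Ro}, an irreducible constructible set of bricks has a dense open subset which is a variety of bricks. The $\theta$-stable modules of dimension vector $d$ form an open set with a geometric quotient $M^{\rm s}(d,\theta)$, the moduli space of King \cite{Ki}.

\section{Main results}

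The following condition is the one under which the field can be recovered.

\begin{condition}\label{cond}
There are $d$ and $\theta$ such that $\dim M^{\rm s}(d,\theta)\ge2$.
\end{condition}

\begin{example}\label{examples}
\begin{enumerate}[(1)]
\item The path algebra of a wild acyclic quiver satisfies Condition~\ref{cond}. Indeed, there is a Schur root $d$ with $\langle d,d\rangle<0$, where $\langle-,-\rangle$ is the Euler form \cite{Kac}. A general module of dimension vector $d$ is stable for $\theta=\langle d,-\rangle-\langle-,d\rangle$ by \cite[Theorem 6.1]{S}, so $\dim M^{\rm s}(d,\theta)=1-\langle d,d\rangle\ge2$.
\item If a factor algebra of $\Lambda$ satisfies Condition~\ref{cond}, then so does $\Lambda$. This applies, for instance, whenever $Q$ has three parallel arrows between distinct vertices.
\item Every projective variety occurs as some $M^{\rm s}(d,\theta)$ \cite{Hi}.
\item Tame algebras and the algebras of Theorem~\ref{kase} do not satisfy Condition~\ref{cond}.
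\end{enumerate}
\end{example}

For a field isomorphism $\sigma:k\to k'$ and a variety $V$ over $k$, let $V^\sigma$ be the variety over $k'$ obtained by applying $\sigma$ to the equations of $V$. We identify the points of $V^\sigma$ with those of $V$.

\begin{theorem}\label{mainA}
Assume that $k$ is uncountable, and let $\varphi:\tors\Lambda\to\tors\Lambda'$ be a lattice isomorphism. Let $V$ be an irreducible locally closed subvariety of some $M^{\rm s}(d,\theta)$ of $\Lambda$.
\begin{enumerate}[\rm(1)]
\item $\varphi$ maps a dense open subset $V^\circ$ of $V$ homeomorphically onto a variety $V'$ of bricks of $\Lambda'$. In particular, $\dim V'=\dim V$.
\item If $\dim V\ge2$, then there is a field isomorphism $\sigma:k\to k'$ such that, after shrinking $V^\circ$, the bijection $\varphi:(V^\circ)^\sigma\to V'$ is constructible. Thus $V^\sigma$ and $V'$ are birational in characteristic zero, and their function fields have isomorphic perfect closures in positive characteristic.
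\end{enumerate}
In particular, if $\Lambda$ satisfies Condition~\ref{cond}, then $k\cong k'$.
\end{theorem}

No assumption is made on $\Lambda'$ here. The next theorem holds over all algebraically closed fields.

\begin{theorem}\label{mainB}
Assume that $Q$ and $Q'$ have no loops and no oriented $2$-cycles. If $\tors\Lambda\cong\tors\Lambda'$, then $Q\cong Q'$.
\end{theorem}

\begin{corollary}\label{mainC}
Let $Q,Q'$ be connected acyclic quivers and assume that $k$ is uncountable. Then $\tors kQ\cong\tors k'Q'$ if and only if $Q\cong Q'$ and one of the following holds.
\begin{enumerate}[\rm(a)]
\item $Q$ is Dynkin.
\item $Q$ is Euclidean and $|k|=|k'|$.
\item $Q$ is wild and $k\cong k'$.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{mainA}}

\subsection{Geometric intervals}
A torsion-free class $\F$ is called \emph{open} if for each $X\in\F$ there is a module $Y$ with $X\in Y^\perp\subset\F$. A torsion class $\T$ is called \emph{open} if for each $X\in\T$ there is a module $Y$ with $X\in\lp Y\subset\T$. By semicontinuity of $\dim\Hom$, an open class meets every $\rep(\Lambda,d)$ in a Zariski open set. A torsion class is \emph{countably generated} if it is the union of an increasing sequence of classes $\TT(Y_j)$, where each $Y_j$ is a module.

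\begin{definition}
An interval $[\U,\T]$ of $\tors\Lambda$ is \emph{geometric} if the following hold.
\begin{enumerate}[(G1)]
\item $\W=\T\cap\U^\perp$ is a wide subcategory.
\item $\T$ and $\U^\perp$ are open.
\item $\T$ is the intersection of a decreasing sequence of countably generated torsion classes $\T_m$ such that each $\T_m^\perp$ is open.
\end{enumerate}
We write $\fS[\U,\T]$ for the set of simple objects of $\W$.
\end{definition}

\begin{lemma}\label{invariant}
If $[\U,\T]$ is geometric, then so is $[\varphi\U,\varphi\T]$, and $\varphi$ maps $\fS[\U,\T]$ onto $\fS[\varphi\U,\varphi\T]$.
\end{lemma}

\begin{proof}
Put $\cS=\fS[\U,\T]$. By Lemma~\ref{transport}, the categories $\varphi\T\cap(\varphi\U)^\perp$ and $\Filt\varphi\cS$ contain the same bricks. They are therefore equal by Proposition~\ref{basic}(2). This proves (G1) and the last assertion.

The other conditions can be expressed in the lattice by Proposition~\ref{basic}(3). The class $\T$ is open if and only if for each compact $\mathcal A\le\T$ there is a cocompact $\mathcal B$ with $\mathcal A\le\mathcal B\le\T$. The class $\T^\perp$ is open if and only if for each cocompact $\mathcal B\ge\T$ there is a compact $\mathcal A$ with $\T\le\mathcal A\le\mathcal B$. Finally, $\T$ is countably generated if and only if it is a join of countably many compact elements.
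\end{proof}

\begin{lemma}\label{countable}
For every weight $\eta$, the class $\T_\eta$ is countably generated.
\end{lemma}

\begin{proof}
The class $\T_\eta$ meets each $\rep(\Lambda,d)$ in an open set, since quiver Grassmannians are projective. Let $R$ be an irreducible locally closed subset of this open set. By noetherian induction, it suffices to find $Y\in\T_\eta$ such that a general module in $R$ is a quotient of $Y$.

Let $K=k(R)$, and let $G$ be the $\Lambda\otimes_kK$-module given by the generic point of $R$. Regard $G$ as a possibly infinite dimensional $\Lambda$-module. Let $G_0$ be the sum of its finite dimensional submodules which belong to $\T_\eta$. This is a $K$-subspace, because $K^\times$ acts by $\Lambda$-automorphisms. Since $\T_\eta$ is closed under quotients and extensions, $\overline G=G/G_0$ has no nonzero submodule in $\T_\eta$. Hence $\eta(X)\le0$ for every finite dimensional submodule $X$ of $\overline G$.

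Suppose that $\overline G\neq0$, and let $e$ be its dimension vector over $K$. Then $\overline G$ specializes to a nonzero quotient of a general module in $R$, so $\eta(e)>0$. Take a projective model $S$ of $K$. Let $\E$ be the $\mathcal O_S$-submodule of the constant sheaf $\overline G$ generated by a finite dimensional $\Lambda$-submodule which spans $\overline G$ over $K$. The module $H^0(S,\E(N))$ embeds in $\overline G$. Its dimension vector is asymptotic to $cN^{\dim S}e$ with $c>0$, by the theory of Hilbert polynomials. Thus $\eta$ is positive on it for large $N$, a contradiction.

Therefore $G=G_0$, and $G$ is spanned over $K$ by a finite dimensional submodule $Y\in\T_\eta$. The surjection $Y\otimes_kK\to G$ specializes to a surjection from $Y$ to a general module in $R$.
\end{proof}

\begin{lemma}\label{numerical}
For every weight $\theta$, the interval $[\T_\theta,\oT_\theta]$ is geometric.
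\end{lemma}

\begin{proof}
Let $\eta$ be any weight. If $f$ is as in Theorem~\ref{witness} for $\eta$, then $(\Coker f)^\perp\subset\oF_\eta$, because $\Hom(f,X')$ is injective for every submodule $X'$ of a module in $(\Coker f)^\perp$. Hence $\oF_\eta$ is open, and dually so is $\oT_\eta$. This gives (G2). For (G3), let $\delta(X)=\dim X$ and take $\T_m=\T_{m\theta+\delta}$. These classes decrease to $\oT_\theta$, and they are countably generated by Lemma~\ref{countable}. Condition (G1) was recalled in Section~2.
\end{proof}

\subsection{Recovering the Zariski topology}
Let $[\U,\T]$ be a geometric interval and put $\fS=\fS[\U,\T]$. For a module $Y$ let
\[Z(Y)=\{B\in\fS\mid\Hom(Y,B)\neq0\}.\]
Since $Z(Y\oplus Y')=Z(Y)\cup Z(Y')$, the intersections of such sets are the closed sets of a topology on $\fS$. We call it the \emph{lattice topology}. We write $\fS_d$ for the members of $\fS$ of dimension vector $d$, and $\fS_{\le n}$, $\fS_{<n}$ for those of dimension at most $n$, less than $n$.

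\begin{proposition}\label{topology}
Assume that $k$ is uncountable.
\begin{enumerate}[\rm(1)]
\item Each $\fS_d$ is constructible.
\item If $Z$ is Zariski closed in $\fS_d$, then its closure in the lattice topology is contained in $Z\cup\fS_{<|d|}$.
\end{enumerate}
Consequently, in the lattice topology, $\fS_{\le n}$ is closed, $\fS_d$ is closed in $\fS_{\le|d|}\setminus\fS_{<|d|}$, and the induced topology on $\fS_d$ is the Zariski topology.
\end{proposition}

\begin{proof}
(1) By (G2), $\W$ meets $\rep(\Lambda,d)$ in an open set. A module $X\in\W$ fails to be simple in $\W$ exactly when it has a proper nonzero submodule $X'\in\T$. The condition $X'\in\T$ is open on the variety of pairs $(X,X')$. Now apply Chevalley's theorem.

(2) Let $B\in\fS\setminus Z$ with $\dim B\ge|d|$. Let $R$ be an irreducible component of the closure in $\rep(\Lambda,d)$ of the preimage of $Z$. Then $R$ is $G_d$-stable, no point of $R$ is isomorphic to $B$, and $R\cap\T$ is open and dense in $R$. It suffices to find a module $Y$ such that
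\begin{equation}\label{separate}
\Hom(Y,B)=0\quad\text{and}\quad\Hom(Y,X)\ne0\text{ for all }X\in R,
\end{equation}
since we may then take the direct sum over all components.

\emph{Step 1. For some $m$, every module in $\T_m$ of dimension at most $|d|$ lies in $\T$.}
The torsion submodules of a fixed module with respect to the classes $\T_m$ decrease and so stabilize. Hence $\T^\perp=\bigcup_m\T_m^\perp$. This is an increasing union of open classes, so it stabilizes on the finitely many varieties $\rep(\Lambda,e)$ with $|e|\le|d|$. For large $m$, a module in $\T_m$ of dimension at most $|d|$ then has no nonzero quotient in $\T^\perp$. Fix such an $m$ and write $\T_m=\bigcup_j\TT(Y_j)$.

\emph{Step 2. There are an irreducible projective variety $\widetilde S$ and a vector bundle $\widetilde\E$ on it with an action of $\Lambda$, whose fibres all lie in $\T$, are all isomorphic to points of $R$, and include a dense subset of $R$.}
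Let $S$ be a projective closure of $R$. Extend the tautological family on $R$ to a coherent sheaf $\E$ on $S$ with an action of $\Lambda$. For each $j$, take the image of the evaluation map
\[Y_j\otimes_k\mathcal Hom_\Lambda(Y_j,\E)\to\E,\]
then do the same for the quotient sheaf, and continue. By noetherianity we reach a subsheaf $\E_j\subset\E$ with $\mathcal Hom_\Lambda(Y_j,\E/\E_j)=0$. It has a finite filtration by quotients of sheaves $Y_j\otimes_k\mathcal G$ with $\mathcal G$ coherent. Taking fibres is right exact, so every fibre of $\E_j$ lies in $\TT(Y_j)$.

Suppose that $\E/\E_j$ has positive rank for every $j$. Then, on a dense open subset of $R$ depending on $j$, the fibres of $\E/\E_j$ are nonzero and lie in $Y_j^\perp$. As $k$ is uncountable, these countably many open sets have a common point in $R\cap\T$. This module belongs to no $\TT(Y_j)$, contradicting $\T\subset\T_m$. Hence $\E_j$ and $\E$ agree generically for some $j$.

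Choose a projective birational morphism $\pi:\widetilde S\to S$ such that $\widetilde\E=\pi^*\E_j/(\text{torsion})$ is locally free. The fibres of $\widetilde\E$ have dimension vector $d$ and are quotients of fibres of $\E_j$. So they lie in $\T_m$, and hence in $\T$ by Step~1. The general fibres are the general points of $R$. Since $R$ is closed and $G_d$-stable, every fibre is isomorphic to a point of $R$.

\emph{Step 3. Construction of $Y$.}
We have $\Hom(\widetilde\E_s,B)=0$ for every $s\in\widetilde S$. Indeed, the image of a nonzero map lies in $\T\cap\U^\perp=\W$, so the map is surjective. It is then an isomorphism because $\dim B\ge|d|$, and this was excluded.

Let $D=\Hom_k(-,k)$ and choose a presentation $\Lambda^a\to\Lambda^b\to DB\to0$ of left modules. It induces a map $\widetilde\E^a\to\widetilde\E^b$, whose cokernel has fibres $\widetilde\E_s\otimes_\Lambda DB=D\Hom(\widetilde\E_s,B)=0$. Thus this map is surjective. Put $Y=H^0(\widetilde S,\widetilde\E(N))$ for large $N$. By Serre's vanishing theorem $Y^a\to Y^b$ is surjective, so $D\Hom(Y,B)=Y\otimes_\Lambda DB=0$. Also $\widetilde\E(N)$ is globally generated, so $Y$ maps onto every fibre. Hence $\Hom(Y,X)\neq0$ on a dense subset of $R$, and by semicontinuity on all of $R$. This proves \eqref{separate}.

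The last assertion follows from (2), because each $Z(Y)\cap\fS_d$ is Zariski closed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainA}(1)]
We may assume $\dim V\ge1$. Then $\Lambda'$ has uncountably many bricks, so $k'$ is uncountable. Put $\fS=\fS[\T_\theta,\oT_\theta]$ and $\fS'=\fS[\varphi\T_\theta,\varphi\oT_\theta]$. By Lemmas~\ref{invariant} and \ref{numerical}, Proposition~\ref{topology} applies to both. For each module $Y$ there is a module $Y'$ with $\varphi\TT(Y)=\TT(Y')$, and then $\varphi Z(Y)=Z(Y')$ by Lemma~\ref{transport}(1). The same holds for $\varphi^{-1}$. Thus $\varphi:\fS\to\fS'$ is a homeomorphism for the lattice topologies.

The variety $V$ is the union of the Zariski closed subsets $V\cap\varphi^{-1}(\fS'_{\le n})$. Since $k$ is uncountable, $\varphi(V)\subset\fS'_{\le n}$ for some $n$, which we take minimal. Then $V_1=V\setminus\varphi^{-1}(\fS'_{<n})$ is a nonempty open subset of $V$. It is the disjoint union of the closed subsets $V_1\cap\varphi^{-1}(\fS'_{d'})$ with $|d'|=n$. By irreducibility, $\varphi(V_1)\subset\fS'_{d'}$ for a single $d'$.

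Now $V_1$ is locally closed in $\fS$, so $\varphi(V_1)$ is locally closed in the constructible set $\fS'_{d'}$. Hence $\varphi$ maps $V_1$ homeomorphically, for the Zariski topologies, onto an irreducible constructible set of bricks. This set has a dense open subset $V'$ which is a variety of bricks, and we put $V^\circ=\varphi^{-1}(V')$.
\end{proof}

\subsection{Recovering the field}
In this subsection $k$ is uncountable, and $\psi:S\to X$ is a homeomorphism between irreducible varieties of dimension at least two over $k$ and $k'$. We freely replace $S$ and $X$ by corresponding dense open subsets.

\begin{lemma}\label{pencil}
Let $f$ be a non-constant regular function on $S$ with almost all fibres irreducible. There are a smooth projective curve $C$ over $k'$ and a bijection $\beta$ from a cofinite subset of $k$ to a cofinite subset of $C$ such that $\beta\circ f\circ\psi^{-1}$ is constructible on a dense open subset of $X$.
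\end{lemma}

\begin{proof}
We may assume that $X$ is affine. Let $\overline X$ be a projective closure. For $t$ outside a finite set $E\subset k$, the sets $X_t=\psi(f^{-1}(t))$ are pairwise disjoint irreducible closed subsets of codimension one. Infinitely many of their closures in $\overline X$ have the same Hilbert polynomial. So there is an irreducible variety $H$ of positive dimension in a Hilbert scheme of $\overline X$, in which the points given by the $X_t$ form a dense subset.

For $h\in H$, let $D_h$ be the intersection of $X$ with the corresponding subscheme. The subscheme is integral and meets $X$ for a dense constructible set of points $h$. After shrinking $H$ this holds for all $h$, and then $h\mapsto D_h$ is injective. Likewise, the set of pairs $(h,h')$ with $D_h\cap D_{h'}=\emptyset$ is constructible and dense in $H\times H$. After shrinking $H$ again, each $D_h$ is therefore disjoint from infinitely many $X_t$.

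Thus $f$ omits infinitely many values on the irreducible variety $\psi^{-1}(D_h)$, so it is constant there. By dimension, $\psi^{-1}(D_h)$ is a component of a fibre of $f$. Remove the finitely many $h$ for which this fibre lies over $E$. We obtain an injective map $t:H\to k$ with $D_h=X_{t(h)}$.

Take a smooth irreducible curve $C_0\subset H$, and let $C$ be its projective model. The union of the $D_h$ with $h\in C_0$ is constructible and dense, so it contains a dense open subset of $X$. Hence $t(C_0)$ is cofinite in $k$. Let $\beta$ be the inverse of $t|_{C_0}$. The graph of $\beta\circ f\circ\psi^{-1}$ is the constructible set $\{(x,h)\in X\times C_0\mid x\in D_h\}$.
\end{proof}

Theorem~\ref{mainA}(2) follows from part (1) and the next proposition.

\begin{proposition}\label{field}
There is a field isomorphism $\sigma:k\to k'$ such that $\psi:S^\sigma\to X$ is constructible on a dense open subset.
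\end{proposition}

\begin{proof}
We may assume that $S$ is closed in $\mathbb A^N$. Choose general linear coordinates $z_1,\dots,z_N$. Then $z_1$ and $z_i$ are algebraically independent on $S$ for $i\ge2$. Almost all fibres of each $z_i$ are irreducible, by Bertini's theorem \cite[Th\'eor\`eme 6.3]{J}. Let $C_i$ and $\beta_i$ be given by Lemma~\ref{pencil}. Shrink $S$ so that all the maps $g_i=\beta_i\circ z_i\circ\psi^{-1}$ are defined and constructible on $X$. We identify two bijections between cofinite subsets if they agree almost everywhere.

\emph{Step 1.} Let $\Aff(k)$ be the group of maps $t\mapsto at+b$ with $a\neq0$, and let $i\ge2$. The image of $(z_1,z_i):S\to\mathbb A^2$ contains a dense open set, which meets the graph of $\gamma$ for almost all $\gamma\in\Aff(k)$. For such $\gamma$, apply $(g_1,g_i)\circ\psi$ to the closed set $\{z_i=\gamma(z_1)\}$ of $S$. The result is constructible, and up to a finite set it is the graph of $\beta_i\gamma\beta_1^{-1}$. So $\beta_i\gamma\beta_1^{-1}$ is constructible for almost all $\gamma$. Every element of $\Aff(k)$ has the form $\gamma_1^{-1}\gamma_2$ with $\gamma_1,\gamma_2$ of this kind. Hence
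\[\rho(\gamma)=\beta_1\gamma\beta_1^{-1}\]
defines an injective homomorphism from $\Aff(k)$ to the group $\Gamma$ of constructible bijections between cofinite subsets of $C_1$.

\emph{Step 2.} In characteristic zero $\Gamma=\Aut(C_1)$. In positive characteristic $\Gamma$ is the group of $k'$-automorphisms of the perfect closure of $k'(C_1)$, and the exponent of inseparability is a homomorphism $\Gamma\to\Z$ with kernel $\Aut(C_1)$. The group $\Aff(k)$ is generated by the stabilizers of points, which are divisible. So it has no nonzero homomorphism to $\Z$ and no proper subgroup of finite index. In particular, $\rho$ takes values in $\Aut(C_1)$.

A curve of positive genus has a virtually abelian automorphism group, so $C_1=\mathbb P^1$. The Zariski closure of the image of $\rho$ in $\mathrm{PGL}_2(k')$ is connected and solvable. We may therefore choose a coordinate on $C_1$ in which the image lies in $\Aff(k')$.

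Passing to commutator subgroups, we see that $\rho$ sends the translation by $b$ to a translation by some $\sigma(b)$, where $\sigma:k\to k'$ is additive and injective. Rescale the coordinate so that $\sigma(1)=1$. If $\chi(a)$ is the linear part of $\rho(t\mapsto at)$, then conjugation gives $\sigma(ab)=\chi(a)\sigma(b)$. Thus $\chi(a)=\sigma(a)$, and $\sigma$ is an embedding of fields.

\emph{Step 3.} Extend $u=\beta_1-\sigma$ arbitrarily to a function $k\to k'$. By the definition of $\rho$, the set $E_b=\{t\mid u(t+b)\neq u(t)\}$ is finite for each $b\in k$. Let $A$ be a countably infinite additive subgroup of $k$, and put $E=\bigcup_{b\in A}E_b$. If $t,t'\notin E$, then $u$ is constant on $t+A$ and on $t'+A$, and the two constants agree since $E_{t'-t}$ is finite. So there is a constant $c$ such that $E'=\{t\mid u(t)\ne c\}$ is countable. Choose $b$ with $(E'+b)\cap E'=\emptyset$. Then $E'\subset E_b$, so $E'$ is finite.

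Thus $\beta_1=\sigma+c$ almost everywhere. The subfield $\sigma(k)$ is then cofinite in $k'$, so $\sigma$ is an isomorphism. By Step~1, each $\beta_i\sigma^{-1}$ is constructible. Therefore each $\sigma\circ z_i\circ\psi^{-1}$ is constructible on a dense open subset of $X$. These functions are the coordinates of $\psi^{-1}:X\to S^\sigma$.
\end{proof}

\section{Proofs of Theorem~\ref{mainB} and Corollary~\ref{mainC}}

\subsection{The case of two vertices}
Let $\Theta_m$ be the quiver with $m$ arrows from $1$ to $2$. In this subsection $m\ge3$, and we consider $k\Theta_m$-modules. The Euler form is $\langle x,y\rangle=x_1y_1+x_2y_2-mx_1y_2$. The \emph{slope} of $x$ is $\mu(x)=x_1/x_2$. A module $X$ is \emph{semistable} if $\mu(X')\le\mu(X)$ for all its nonzero submodules $X'$. For semistable $X,Y$ with $\mu(X)>\mu(Y)$ we have $\Hom(X,Y)=0$. Put
\[J_m=\{t\in\Q_{>0}\mid t+t^{-1}<m\},\qquad\omega_m(t)=m-t^{-1}.\]
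Then $\omega_m$ is an increasing bijection of $J_m$ with $\omega_m(t)>t$, and
\[\langle x,y\rangle=x_1y_2\bigl(\mu(y)-\omega_m(\mu(x))\bigr)\]
when $x_1y_2\ne0$. Let $\fB_m$ be the set of semistable bricks with slope in $J_m$. Our aim is to recover $\omega_m$, up to conjugation by a M\"obius transformation, from the lattice.

\begin{lemma}\label{general}
Let $x$ be a dimension vector with $\mu(x)\in J_m$.
\begin{enumerate}[\rm(1)]
\item A general module of dimension vector $x$ belongs to $\fB_m$.
\item If $Y$ is semistable and $\mu(Y)\le\omega_m(\mu(x))$, then for some $\ell\ge1$ a general module $Z$ of dimension vector $\ell x$ satisfies $\Hom(Z,Y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $x$ is a Schur root \cite{Kac}, so this follows from \cite[Theorem 6.1]{S}.

(2) We have $Y\in\oF_\theta$ for $\theta=\langle x,-\rangle$. Theorem~\ref{witness} gives a map $f:P(2)^{\ell(mx_1-x_2)}\to P(1)^{\ell x_1}$ with $\Hom(\Coker f,Y)=0$. The cokernel has dimension vector $(\ell x_1,c)$ with $c\ge\ell x_2$, so it has a quotient of dimension vector $\ell x$. This quotient lies in $\lp Y$, which is an open condition.
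\end{proof}

Write $Z\dashv E$ if $Z$ and $E$ are orthogonal bricks and $\Ext^1(Z,E)=0$.

\begin{lemma}\label{perp}
\begin{enumerate}[\rm(1)]
\item If $Z\dashv E$ and $E$ is not simple, then $E\in\fB_m$ and $\mu(E)=\omega_m(\mu(Z))$.
\item If $E,E'\in\fB_m$ have the same slope, then $Z\dashv E$ and $Z\dashv E'$ for some $Z\in\fB_m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x=\dimv Z$. Then $\langle x,\dimv E\rangle=0$. If $x_1=0$, this forces $E$ to be simple. So $x_1>0$, and $\dimv E$ is a positive multiple of $y=(mx_1-x_2,x_1)$. From $\Hom(E,Z)=0$ we get $0\ge\langle y,x\rangle=m\langle x,x\rangle$. The quadratic form $\langle x,x\rangle$ has no nonzero rational zero, so it is negative at $x$. Hence $\mu(Z)\in J_m$ and $\mu(E)=\omega_m(\mu(Z))\in J_m$. Every submodule $E''$ of $E$ has $\Hom(Z,E'')=0$ and so $\langle x,\dimv E''\rangle\le0$. Thus $E$ is semistable.

(2) Lemma~\ref{general} gives $Z\in\fB_m$ of slope $\omega_m^{-1}(\mu(E))$ with $\Hom(Z,E\oplus E')=0$. Then $\Ext^1(Z,E\oplus E')=0$ by the Euler form, and $\Hom(E\oplus E',Z)=0$ by comparing slopes.
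\end{proof}

\begin{lemma}\label{flag}
Let $u,v,w$ be dimension vectors with slopes in $J_m$ such that
\[\mu(u)<\mu(v)<\mu(w)\le\omega_m(\mu(u)).\]
For some $N\ge1$ there is a filtration $0\subset B_1\subset B_2\subset B$ whose factors $X_1,X_2,X_3$ have dimension vectors $Nu,Nv,Nw$, form a semibrick, and satisfy
\[X_1,\ X_2,\ X_3,\ B_2,\ B/B_1,\ B\ \in\ \fB_m.\]
\end{lemma}

\begin{proof}
The representations preserving a fixed flag of graded subspaces, with the given dimensions, form a vector space. Consider the following open conditions on it: $X_i\in\fB_m$; $\Hom(X_i,X_j)=0$ for $i<j$; and $B_2$, $B/B_1$, $B$ are semistable. We show that each is satisfied somewhere when $N$ is sufficiently divisible. For the first two this follows from Lemma~\ref{general} by taking direct sums.

For the semistability of $B$, put $d=u+v+w$ and take a semistable module $E=(E_1,E_2)$ of dimension vector $d$. If $y$ is $u$ or $u+v$, then $a=Ny_1/d_1$ and $b=Ny_2/d_2$ are integers with $a\le b\le N$. So $(E_1^a,E_2^b)$ is a submodule of $E^N$ of dimension vector $Ny$. The two submodules so obtained are nested, and $E^N$ is semistable. The same argument applies to $B_2$ and $B/B_1$.

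Choose a point satisfying all the conditions. By comparing slopes, $\Hom(X_j,X_i)=0$ for $i<j$, and the extensions $B_2$ and $B/B_1$ do not split. Hence $B_2$, $B/B_1$ and $B$ are indecomposable objects of $\Filt\{X_1,X_2,X_3\}$ without repeated composition factors. Such objects are bricks.
\end{proof}

\begin{proposition}\label{kronecker}
If $m,m'\ge3$ and $\tors k\Theta_m\cong\tors k'\Theta_{m'}$, then $m=m'$.
\end{proposition}

\begin{proof}
Let $\varphi$ be an isomorphism. It preserves simplicity and the relation $\dashv$ by Lemma~\ref{transport}. So by Lemma~\ref{perp} it maps $\fB_m$ onto $\fB_{m'}$, and there is a bijection $h:J_m\to J_{m'}$ with
\[\mu(\varphi E)=h(\mu(E))\quad(E\in\fB_m),\qquad h\circ\omega_m=\omega_{m'}\circ h.\]
We will show that $h$ is the restriction of a M\"obius transformation.

For a rational number $c$, put $\tau_c(t)=1/(t-c)$ and $\lambda_c(y)=y_1-cy_2$. Then $\tau_c(\mu(y))=y_2/\lambda_c(y)$. Suppose that $u,v,w$ satisfy $\mu(v)=\mu(u+v+w)=c\neq\mu(u)$. This means $\lambda_c(v)=0$ and $\lambda_c(u)=-\lambda_c(w)\neq0$. With $\varepsilon=v_2/\lambda_c(w)$ we obtain
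\begin{equation}\label{shift}
\tau_c(\mu(u+v))=\tau_c(\mu(u))-\varepsilon,\qquad\tau_c(\mu(v+w))=\tau_c(\mu(w))+\varepsilon.
\end{equation}

Fix $s\in J_m$ and a rational number $c$ with $s<c<\omega_m(s)$. Let $s_1\in[s,c)$, $s_3\in(c,\omega_m(s)]$ and $\varepsilon>0$ be rational. Choose dimension vectors $u,v,w$ of slopes $s_1,c,s_3$ with $\lambda_c(u)=-\lambda_c(w)$ and $v_2=\varepsilon\lambda_c(w)$, and apply Lemma~\ref{flag}.

By Lemma~\ref{transport}(2), $\varphi B$ lies in $\Filt\{\varphi X_1,\varphi X_2,\varphi X_3\}$, and its composition multiplicities $a_1,a_2,a_3$ there are all positive. Put
\[u'=a_1\dimv\varphi X_1,\qquad v'=a_2\dimv\varphi X_2,\qquad w'=a_3\dimv\varphi X_3.\]
The set $\{B_2,X_3\}$ is a semibrick. Hence
\[\varphi B\in\Filt\{\varphi B_2,\varphi X_3\}\quad\text{and}\quad\varphi B_2\in\Filt\{\varphi X_1,\varphi X_2\}.\]
It follows that $u'+v'$ is a multiple of $\dimv\varphi B_2$, so $\mu(u'+v')=h(\mu(u+v))$. In the same way $\mu(v'+w')=h(\mu(v+w))$. Moreover, $\mu(u'+v'+w')=h(c)=\mu(v')$.

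Thus \eqref{shift} applies to $u',v',w'$ with $h(c)$ in place of $c$. Adding its two equations, and putting $H=\tau_{h(c)}\circ h\circ\tau_c^{-1}$, we get
\[H(a-\varepsilon)-H(a)=H(b)-H(b+\varepsilon),\qquad\text{where }a=\tau_c(s_1),\ b=\tau_c(s_3).\]
Here $a$ ranges over all rational numbers in $(-\infty,\tau_c(s)]$, independently of $b$ and $\varepsilon$. So the left side does not depend on $a$. It is therefore additive in $\varepsilon\in\Q_{>0}$, and hence linear. Thus $H$ is affine on this half-line, and $h$ agrees with a M\"obius transformation on $[s,c)\cap\Q$.

A M\"obius transformation is determined by three values. Letting $c$ and then $s$ vary, we find that $h$ agrees with a single one on all of $J_m$. Hence $\omega_m$ and $\omega_{m'}$ are conjugate in $\mathrm{PGL}_2(\mathbb R)$. The map $\omega_m$ has matrix $\left(\begin{smallmatrix}m&-1\\1&0\end{smallmatrix}\right)$, for which the conjugacy invariant $\operatorname{tr}^2/\det$ equals $m^2$. Therefore $m=m'$.
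\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem~\ref{mainB}]
By Lemma~\ref{transport}, an isomorphism $\varphi$ gives a bijection $Q_0\to Q'_0$, and it preserves the vanishing of $\Ext^1$ between distinct simple modules. So it preserves the existence and the direction of arrows.

Let $i\neq j$ be vertices joined by $m$ arrows. The full subquiver on $\{i,j\}$ has no path of length two, so $\Filt\{S_i,S_j\}$ is the category of $k\Theta_m$-modules. Its lattice of torsion classes is the interval below $\TT(S_i)\vee\TT(S_j)$. Hence $\varphi$ restricts to an isomorphism $\tors k\Theta_m\cong\tors k'\Theta_{m'}$, where $m'$ is the corresponding number for $Q'$.

The algebra $k\Theta_m$ has two bricks if $m=0$, three if $m=1$, and infinitely many otherwise. If $m=2$, then two orthogonal non-simple bricks lie in distinct tubes and have no extensions. If $m\ge3$, then Lemma~\ref{flag} provides such a pair with a non-split extension. These properties are preserved by $\varphi$, so Proposition~\ref{kronecker} gives $m=m'$ in all cases.
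\end{proof}

\begin{proof}[Proof of Corollary~\ref{mainC}]
Suppose that the lattices are isomorphic. Then $Q\cong Q'$ by Theorem~\ref{mainB}. If $Q$ is not Dynkin, then $kQ$ has exactly $|k|$ bricks, so $|k|=|k'|$. If $Q$ is wild, then $k\cong k'$ by Theorem~\ref{mainA} and Example~\ref{examples}(1).

For the converse, case (c) is clear. In cases (a) and (b) we use the last assertion of Lemma~\ref{transport} and the known structure of the module category \cite{R2}. The preprojective and preinjective components and the non-homogeneous tubes, together with their dimension vectors, depend only on $Q$. If one of two indecomposable modules $X,Y$ is preprojective or preinjective, then $\Hom(X,Y)\neq0$ exactly when $\langle\dimv X,\dimv Y\rangle>0$. There are no nonzero maps between distinct tubes, and inside a tube the vanishing of $\Hom$ depends only on the positions of the modules. Finally, in case (b) there are $|k|$ homogeneous tubes. Each contains one brick, whose dimension vector is the null root. So $\brick kQ$, with the relation $\Hom=0$, depends only on $Q$ in case (a), and only on $Q$ and $|k|$ in case (b).
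\end{proof}

\section{Some remarks on the hypotheses}

\begin{remark}
Condition~\ref{cond} cannot be weakened to the existence of a curve of stable modules, by Corollary~\ref{mainC}(b). Loops cannot be allowed in Theorem~\ref{mainB}. A nilpotent central element annihilates every brick, so $\Lambda$ and $\Lambda\otimes_kk[x]/(x^2)$ have the same lattice. This is the mechanism of \cite{EJR}.
\end{remark}

\begin{remark}
Theorem~\ref{mainA}(1) shows that an algebra over an uncountable field which satisfies Condition~\ref{cond} never shares its lattice with a tame algebra. Indeed, varieties of bricks of a tame algebra have dimension at most one.
\end{remark}

\begin{remark}
Two questions remain open. First, Section~4 uses uncountability in an essential way. For a wild quiver $Q$, we do not know whether $\tors kQ$ depends on $k$ as $k$ ranges over countable algebraically closed fields. Second, our proofs do not show that a lattice isomorphism between wild path algebras respects the dimension vectors of bricks, even up to a linear map. In particular, they do not determine the automorphism group of $\tors kQ$.
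\end{remark}

\end{document}
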